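\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wed}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
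\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\title{The implicitization problem for arbitrary sparse discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every sparse discriminant is the determinant of an explicit complex of Koszul type. No smoothness is required of the toric variety, and there is no extra factor and no undetermined constant. The complex is an acyclic complex of matrices of linear forms over $\ZZ$. Over any field, its last matrix drops rank exactly on the discriminant. In a fixed number of variables, its size is at most linear in the volume of the Newton polytope.

The method also gives the implicit equation of every map $\PP^m\dashrightarrow(\PP^1)^{m+1}$ that is defined by products of linear forms and has a hypersurface as image, whatever its base locus. Finally, it extends Cayley's formula for the dual hypersurface from smooth to arbitrary complex projective varieties.
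\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation of the hypersurface of singular polynomials with a prescribed support. Let $A=\{a_1,\dots,a_N\}$ affinely generate the lattice $\ZZ^n$, with $n\ge1$, and let $f=\sum_j y_jx^{a_j}$. Denote by $\nabla_A$ the closure of the set of $y$ for which $f$ has a singular zero in the torus. The sparse discriminant, or $A$-discriminant, is the irreducible polynomial $\Delta_A\in\ZZ[y]$ defining $\nabla_A$. One sets $\Delta_A=1$ if $\nabla_A$ is not a hypersurface.

Koszul complexes have been used to compute $\Delta_A$ in two ways. Following Cayley, I.~Gelfand, M.~Kapranov and A.~Zelevinsky write $\Delta_A$, up to a constant, as the determinant of a complex when the toric variety $X_A$ is smooth \cite[Ch.~2 and 9]{GKZ}. For arbitrary $A$, their logarithmic Koszul complex gives the principal $A$-determinant, a product of powers of the discriminants of all faces of $A$ \cite[Ch.~10]{GKZ}. The other factors must then be divided out. N.~Botbol \cite{Bot}, building on \cite{BJ,CD}, regards the Horn--Kapranov parametrization as a map to a product of projective lines and takes the Koszul complex of its graph. This requires codimension conditions on the base locus. Without them the determinant may have extra factors or vanish identically.

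For singular $X_A$, the degree and the Newton polytope of $\Delta_A$ are known \cite{DFS,Est,MT}, and the coefficients can then be interpolated \cite{EMM}. Exact formulas are available for sparse resultants (see \cite{GZ} and its references), and for parametrized surfaces with finitely many base points \cite{CW}. To our knowledge, no acyclic linear complex with determinant $\Delta_A$ has been written down for general $A$.

We construct one here. Put $v_j=x^{a_j}(1,a_j)\in\ZZ[x^{\pm1}]^{n+1}$, so that
\[
F=\sum_j y_jv_j=(f,\;x_1\partial_1f,\;\dots,\;x_n\partial_nf).
\]
Let $V^i$ be the abelian group generated by the products $v_{j_1}\wedge\dots\wedge v_{j_i}$. The group $\fd=V^{n+1}$ is generated by integer multiples of monomials, and so is the integral closure $\overline{\fd^n}$ of its $n$-th power. Our main result (Theorems \ref{main} and \ref{disc}) is that, for every $A$,
\[
\pm\Delta_A=\det\Bigl(\overline{\fd^n}\,V^0\xrightarrow{F\wedge}\overline{\fd^n}\,V^1\xrightarrow{F\wedge}\cdots\xrightarrow{F\wedge}\overline{\fd^n}\,V^{n+1}\Bigr).
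\]
This complex is a free resolution over $\ZZ[y]$. Its last matrix decides whether $\Delta_A(y)=0$ for any $y$ over any field, including the points where the discriminant of a face vanishes. For no $n$ can the exponent be lowered (Example \ref{sharp}).

We also return to the setting of \cite{Bot}. For maps given by products of linear forms, an explicit subcomplex of the Koszul complex used there gives the implicit equation, raised to the degree of the map, with no condition on the base locus (Theorem \ref{horn}). This is a second formula for $\Delta_A$, suited to configurations of small codimension. Theorem \ref{general} treats dual varieties in general.

Several ingredients are borrowed. The ideal generated by $\fd$ is the logarithmic Jacobian ideal, whose blowup over $\CC$ is the Nash blowup \cite{GT}. Resultants of vector bundles come from \cite[Ch.~3]{GKZ}. The toric bundles that we use appear in \cite{KKS,Che}, where they serve to count solutions. Restricting the coefficients of a Koszul complex is the idea behind Skoda complexes \cite{EL} and behind \cite{CW}. These tools and Serre vanishing would give a formula in terms of unspecified spaces of sections, for an unspecified twist. What makes the formula closed, sharp and integral is that the exterior powers of the tautological quotient bundle have linear resolutions over the Pl\"ucker algebra. This reduces everything to globally generated line bundles on toric schemes.

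\section{Preliminaries on commutative algebra}

Throughout, $\kk$ is a principal ideal domain, for instance $\ZZ$ or a field, and $K$ is its field of fractions.

\subsection{Determinants of complexes}

Let $S$ be a noetherian factorial domain, and let
\[
0\to F^0\xrightarrow{\partial_1}F^1\to\cdots\xrightarrow{\partial_r}F^r
\]
be a finite free resolution of a torsion module $M$. Choose bases. There are nonsingular square submatrices $\partial_i'$ of $\partial_i$ such that, for every $i$, the rows of $\partial_i'$ and the columns of $\partial'_{i+1}$ partition the basis of $F^i$. By \cite[App.~A, Thms.~14, 30, 34]{GKZ}, up to units of $S$,
\begin{equation}\label{det}
\det(F^\bullet)=\prod_{i=1}^r\det(\partial_i')^{(-1)^{r-i}}=\prod_{h}h^{\length M_{(h)}},
\end{equation}
where $(h)$ runs over the primes of height one. This element is also the greatest common divisor of the maximal minors of $\partial_r$.

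\subsection{Linear resolutions over the Pl\"ucker algebra}

The next lemma is a form of the Koszul property of Grassmannians \cite{Kem}. We need it over $\ZZ$, so we give a proof. It uses Koszul filtrations in the sense of \cite{CTV}.

\begin{lem}\label{pluecker}
Let $\EE$ be a locally free sheaf of rank $r\ge1$ on a scheme $Z$, generated by sections $v_1,\dots,v_N$, and let $\DD=\det\EE$. For $0\le i\le r$ there is an exact sequence
\[
\cdots\to(\DD^{-2})^{\oplus b_2}\to(\DD^{-1})^{\oplus b_1}\to\wed^i\OO_Z^N\to\wed^i\EE\to0.
\]
\end{lem}

\begin{proof}
Let $J=\{i-r+1,\dots,0\}$, a set of $r-i$ indices. Take a generic matrix over $\ZZ$ with $r$ rows and with columns indexed by $J\cup\{1,\dots,N\}$. Write $[B]$ for the minor on an $r$-subset $B$, and order these subsets componentwise. We use the straightening law \cite[Ch.~4]{BV}. It says that the standard monomials $[B_1]\cdots[B_s]$, with $B_1\le\dots\le B_s$, form a $\ZZ$-basis of the algebra of minors. Moreover, if $B$ and $B'$ are incomparable, then $[B][B']$ is a combination of standard monomials $[B_1][B_2]$ with $B_1<B$ and with the same multiset of indices.

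Let $\Pi$ be the set of $r$-subsets of $\{1,\dots,N\}$, and let $P$ be the algebra generated by the corresponding minors. Let $\Pi_i$ be the set of $r$-subsets containing $J$. It is a lower set, and $\Pi_r=\Pi$. For a lower set $\Omega\subset\Pi_i$, put $P\Omega=\sum_{B\in\Omega}P\,[B]$.

Let $B$ be maximal in $\Omega$, and put $\Omega'=\Omega\setminus\{B\}$ and $\Omega_B=\{B'\in\Pi: B'\not\ge B\}$. The latter is a lower set of $\Pi$. We claim that multiplication by $[B]$ induces an isomorphism
\begin{equation}\label{colon}
P/P\Omega_B\cong P\Omega/P\Omega'.
\end{equation}
Let $B'\in\Omega_B$. If $B'<B$, then $i=r$ and $B'\in\Omega'$. Otherwise $B$ and $B'$ are incomparable, and each term $[B_1][B_2]$ of the straightening has $B_1\in\Omega'$, hence $B_2\in\Pi$. In both cases $[B][B']\in P\Omega'$. So the map \eqref{colon} is well defined and surjective. Its source is spanned by the standard monomials $\mu\in P$ all of whose factors are $\ge B$. By induction on the size of the lower set, it follows that $P\Omega'$ is spanned by standard monomials with first factor in $\Omega'$. The products $[B]\mu$ are standard with first factor $B$, so they are independent modulo $P\Omega'$. This proves \eqref{colon}.

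Call a graded $P$-module \emph{filtered} if it has a finite filtration with quotients $P/P\Omega$, generated in degree $0$, for lower sets $\Omega\subset\Pi$. By \eqref{colon}, $P\Omega$ is filtered for every lower set $\Omega\subset\Pi_i$, once its generators are placed in degree $0$. If $M$ is filtered, then $M_0$ is a free abelian group, $M_0\otimes P\to M$ is onto, and its kernel is $M'(-1)$ with $M'$ filtered. Indeed, for $M=P/P\Omega$ this is the case $i=r$ of what was just said, and the property passes to extensions by the snake lemma. Iterating, we get a resolution
\[
\cdots\to P(-2)^{b_2}\to P(-1)^{b_1}\to\wed^i\ZZ^N\otimes P\to P\Pi_i\to0.
\]

The scheme $\Proj P$ is the Grassmannian over $\ZZ$, with its universal quotient $\mathcal Q$ of rank $r$. The sheaf associated with $P\Pi_i$ is $\wed^i\mathcal Q$. To see this, fix $B\in\Pi$. The minors $[J\cup I]$ with $I\subset B$ are independent over $P$, because the columns in $J$ are generic. On the chart $[B]\neq0$, Cramer's rule expresses the other generators through them, by the same formulas as in $\wed^i\mathcal Q$.

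We thus have an exact sequence of vector bundles on the Grassmannian that is bounded on the right. It is locally split, so it stays exact after pulling back along the morphism $Z\to\Proj P$ given by $v_1,\dots,v_N$.
\end{proof}

\begin{cor}\label{reg}
In Lemma \ref{pluecker}, assume that $Z$ is projective over $\kk$, and let $\LL$ be an invertible sheaf.
\begin{enumerate}
\item If $H^q(\LL\otimes\DD^{-j})=0$ for $0\le j<q$, then $H^q(\LL\otimes\wed^i\EE)=0$ for all $q>0$ and all $i$.
\item If $H^j(\LL\otimes\DD^{-j})=0$ for all $j>0$, then $H^0(\LL)\otimes\wed^i\kk^N\to H^0(\LL\otimes\wed^i\EE)$ is onto for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Tensor the resolution with $\LL$ and cut it into sequences
\[
0\to\mathcal K_{j+1}\to(\LL\otimes\DD^{-j})^{\oplus b_j}\to\mathcal K_j\to0,\qquad \mathcal K_0=\LL\otimes\wed^i\EE.
\]
In case (1) we get injections $H^q(\mathcal K_0)\subset H^{q+1}(\mathcal K_1)\subset\cdots$. In case (2) we get injections $H^1(\mathcal K_1)\subset H^2(\mathcal K_2)\subset\cdots$. Cohomology on $Z$ vanishes in large degrees, so all these groups are zero.
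\end{proof}

\subsection{Monomial modules and toric models}

A \emph{monomial module} is a nonzero $\kk$-submodule $\fa$ of $K[x_1^{\pm1},\dots,x_n^{\pm1}]$ generated by finitely many terms $\lambda_lx^{u_l}$, with $\lambda_l\in K^*$. Its Newton polytope, and its Newton polyhedron at a prime $p$ of $\kk$, are
\[
\NN(\fa)=\conv\{u_l\},\qquad \NN_p(\fa)=\conv\{(u_l,\ord_p\lambda_l)\}+\RR_{\ge0}\,(0,1).
\]
They do not depend on the generators, and they turn products into Minkowski sums. Let $\psi_p(u)$ be the least $e$ with $(u,e)\in\NN_p(\fa)$. This function is zero for almost all $p$. The \emph{integral closure} of $\fa$ is
\begin{equation}\label{closure}
\overline\fa=\bigoplus_{u\in\NN(\fa)\cap\ZZ^n}\kk\,\gamma(u)\,x^u,\qquad \gamma(u)=\prod_p p^{\lceil\psi_p(u)\rceil}.
\end{equation}
When $\kk$ is a field, $\overline\fa$ is the span of the monomials in $\NN(\fa)$.

The following lemma is Demazure's vanishing theorem for toric schemes over $\kk$, cf.\ \cite[Ch.~IV, \S3]{KKMS}. The proof uses multiplication maps, as in \cite{Fuj}. Let $T=\Spec\kk[x^{\pm1}]$.

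\begin{lem}\label{model}
Let $\fa_1,\dots,\fa_s$ be monomial modules. There is an integral scheme $Z$, projective and flat over $\kk$, with the following properties.
\begin{enumerate}
\item The generic fibre $Z_K$ contains $T_K$ as a dense open subset, and translation extends to an action of $T$ on $Z$.
\item For every $\fa=\fa_1^{e_1}\cdots\fa_s^{e_s}$ with all $e_l\ge0$, the subsheaf $\fa\OO_Z$ of $K(x)$ is invertible, $H^0(\fa\OO_Z)=\overline\fa$, and $H^q(\fa\OO_Z)=0$ for $q>0$.
\end{enumerate}
\end{lem}

We call $Z$ a \emph{toric model} for $\fa_1,\dots,\fa_s$. Its fibres over $\Spec\kk$ have dimension $n$, so coherent sheaves on $Z$ have no cohomology in degrees above $n$.

\begin{proof}
Let $\fb=\langle1,x_1,\dots,x_n\rangle\,\fa_1\cdots\fa_s$. Put $\mathcal R=\bigoplus_{m\ge0}\overline{\fb^m}$ and $Z=\Proj\mathcal R$. After inverting finitely many primes, $\mathcal R$ is the semigroup ring of the cone over the $n$-dimensional polytope $\NN(\fb)$.

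Fix a prime $p$. Let $\Sigma$ be the semigroup of lattice points in the closed cone over $\NN_p(\fb)\times\{1\}$. Let $w$ be the variable corresponding to the last coordinate of $\NN_p(\fb)$. By \eqref{closure},
\[
\mathcal R\otimes\kk_{(p)}=\kk_{(p)}[\Sigma]/(w-p).
\]
So $\mathcal R$ is generated in bounded degree at all primes, and hence is finitely generated. It is a domain containing $\kk$, and its $\ZZ^n$-grading gives the action of $T$. This proves (1).

Statement (2) can be checked over each $\kk_{(p)}$. The scheme $\widetilde Z=\Proj\kk_{(p)}[\Sigma]$ is the toric scheme of the normal fan of $\NN_p(\fb)$. It is projective over $\kk_{(p)}[w]$, and $Z\otimes\kk_{(p)}$ is its divisor $w=p$. The support function of $\NN_p(\fa)$ is linear on the cones of the fan. It therefore defines a globally generated invariant Cartier divisor $\Theta$ on $\widetilde Z$. The lattice points of $\NN_p(\fa)$ give a basis of its sections.

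Choose an effective ample invariant Cartier divisor $\Theta'$, and an integer $m$ larger than its coefficients. Let $[m]$ be the finite endomorphism of $\widetilde Z$ that raises monomials to the $m$-th power. In $[m]_*\OO(m\Theta+\Theta')$, the monomials with exponent divisible by $m$ span a direct summand isomorphic to $\OO(\Theta)$. In the same way, $\OO(m\Theta+\Theta')$ is a summand of $[m']_*\OO(m'(m\Theta+\Theta'))$. The divisor $m\Theta+\Theta'$ is ample, so Serre vanishing for $m'\gg0$ gives $H^q(\OO(\Theta))=0$ for $q>0$.

On each toric chart, $\OO(\Theta)$ is generated by the monomial of a vertex of $\NN_p(\fa)$. Hence setting $w=p$ identifies its restriction with $\fa\OO_Z$, and we have an exact sequence
\[
0\to\OO(\Theta)\xrightarrow{w-p}\OO(\Theta)\to\fa\OO_Z\otimes\kk_{(p)}\to0.
\]
Its cohomology sequence proves (2). If $\kk$ is a field, the same argument applies with $\widetilde Z=Z$ and without $w$.
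\end{proof}

\section{The algebraic approach}\label{alg}

We work with a class of systems that contains both the critical point equations and the parametrizations by products of linear forms. Fix $a_1,\dots,a_N\in\ZZ^n$, with $n\ge1$ and repetitions allowed. Fix also vectors $c_1,\dots,c_N$ spanning $K^r$, with $r\ge1$. Put
\[
v_j=x^{a_j}c_j,\qquad F=\sum_jy_jv_j,\qquad S=\kk[y_1,\dots,y_N].
\]
The $r$ equations $F=0$ are known as a vertical, or engineered, system \cite{Che,EMM}.

For $I=\{j_1<\dots<j_i\}$, write $c_I=c_{j_1}\wedge\dots\wedge c_{j_i}$ and $a_I=\sum_{j\in I}a_j$. Let $V^i$ be the $\kk$-module generated by the elements $v_I=x^{a_I}c_I$ with $|I|=i$. Then $\fd=V^r$ is a monomial module. Its Newton polytope is the convex hull of the points $a_B$, where $B$ runs over the bases of the matroid of $c_1,\dots,c_N$.

\begin{defn}\label{complex}
For $\nu\ge0$, let $C^i_\nu=\overline{\fd^\nu}\cdot V^i\subset K[x^{\pm1}]\otimes\wed^iK^r$. Since $v_j\wedge C^i_\nu\subset C_\nu^{i+1}$, we obtain a complex of free $S$-modules
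\[
\mathcal C_\nu:\qquad 0\to C^0_\nu\otimes S\xrightarrow{F\wedge}C^1_\nu\otimes S\to\cdots\xrightarrow{F\wedge}C^r_\nu\otimes S.
\]
\end{defn}

The entries of the differentials are linear forms in $y$. If $\gamma$ is the function \eqref{closure} for $\fd^\nu$, then
\begin{equation}\label{terms}
C^i_\nu=\bigoplus_{u\in\ZZ^n}x^u\cdot\bigl\langle\,\gamma(u-a_I)\,c_I\ :\ |I|=i,\ u-a_I\in\nu\,\NN(\fd)\,\bigr\rangle .
\end{equation}
So the complex is built from lattice points and from submodules of $\wed^iK^r$. No syzygy has to be computed.

Now let $\fa$ be another monomial module, and let $Z$ be a toric model for $\fd$ and $\fa$. Let $\EE\subset K(x)^r$ be the sheaf on $Z$ generated by $v_1,\dots,v_N$.

\begin{prop}\label{sections}
The sheaf $\EE$ is locally free of rank $r$, and $\det\EE=\fd\OO_Z$. For all $i$:
\begin{enumerate}
\item if $\nu\ge n-1$, then $H^q(\fa\fd^\nu\OO_Z\otimes\wed^i\EE)=0$ for $q>0$;
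\item if $\nu\ge n$, then $H^0(\fa\fd^\nu\OO_Z\otimes\wed^i\EE)=\overline{\fa\fd^\nu}\cdot V^i$.
\end{enumerate}
\end{prop}

\begin{proof}
Near any point, the invertible sheaf $\fd\OO_Z$ is generated by a single $v_B$. By Cramer's rule, the $v_j$ with $j\in B$ then form a basis of $\EE$. This proves the first assertion.

Apply Corollary \ref{reg} to $\LL=\fa\fd^\nu\OO_Z$. Only the groups $H^q(\LL\otimes\DD^{-j})$ with $1\le q\le n$ need to be considered. For these, $j\le n-1$ in case (1) and $j\le n$ in case (2). In both cases $j\le\nu$, so $\LL\otimes\DD^{-j}=\fa\fd^{\nu-j}\OO_Z$ has no higher cohomology, by Lemma \ref{model}. The same lemma gives $H^0(\LL)=\overline{\fa\fd^\nu}$.
\end{proof}

\section{The geometric approach}

\subsection{The implicit equation as a determinant}

We begin with the form of Cayley's method that we need. It adapts \cite[Ch.~3, \S4]{GKZ} to singular schemes over $\kk$.

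\begin{prop}\label{cayley}
Let $Z$ be an integral scheme, projective and flat over $\kk$, with $\dim Z_K=r-1$. Let $\EE$ be locally free of rank $r$ and generated by sections $v_1,\dots,v_N$. Let $\LL$ be an invertible sheaf with $H^q(\LL\otimes\wed^i\EE)=0$ for all $q>0$ and all $i$. Denote by $\Gamma\subset Z\times\Aff^N$ the zero scheme of $F=\sum y_jv_j$, and by $\nabla\subset\Aff^N_\kk$ its image.
\begin{enumerate}
\item The complex $\bigl(H^0(\LL\otimes\wed^\bullet\EE)\otimes S,\ F\wedge\bigr)$ is a free resolution of a torsion module $M$. If $M\neq0$, its support is $\nabla$.
\item If $\nabla$ has codimension one, then it is defined by an irreducible $H\in S$, the map $\Gamma\to\nabla$ has finite degree $\delta$, and the determinant of the complex is $H^\delta$. Otherwise the determinant is $1$. Both equalities hold up to a unit of $\kk$.
\end{enumerate}
\end{prop}

\begin{proof}
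Locally on $Z$, after a linear change of the $y_j$, the components of $F$ are $r$ of the coordinates. So $\Gamma$ is a vector bundle of rank $N-r$ over $Z$. In particular it is integral, and the sequence
\begin{equation}\label{koszul}
0\to\OO\to\EE\to\cdots\to\wed^r\EE\to(\det\EE)|_\Gamma\to0
\end{equation}
is exact on $Z\times\Aff^N$. These facts do not depend on the dimension of $Z$.

After tensoring with $\LL$, the locally free terms of \eqref{koszul} have no higher cohomology. Taking sections therefore gives a resolution of $M=H^0(\Gamma,\LL\otimes\det\EE)$. Its terms are free, since $H^0(\LL\otimes\wed^i\EE)$ is finitely generated and torsion-free over $\kk$.

The set $\nabla$ is closed and irreducible. Let $\fp$ be its prime ideal. Then $\fp\cap\kk=0$, and $\fp\ne0$ because $\dim\Gamma_K=N-1$. As $\Gamma$ is integral, $M$ is a torsion-free module over $S/\fp$. This proves (1).

If $\fp$ has height at least two, the determinant is $1$ by \eqref{det}. If it has height one, then $\fp=(H)$. The generic fibre of $\Gamma\to\nabla$ is then integral of dimension zero, so it is the spectrum of the function field of $\Gamma$. The module $M_\fp$ has dimension one over that field, and hence length $\delta$ over $S_\fp$. Now use \eqref{det} again.
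\end{proof}

Return to the data of Section \ref{alg}, with $r=n+1$. Let $\Gamma^\circ\subset T_K\times\Aff^N_K$ be the variety $F=0$, and let $\nabla\subset\Aff^N_\kk$ be the closure of its projection. Thus $\nabla_K$ is parametrized by
\[
(x,z)\mapsto(x^{-a_1}z_1,\dots,x^{-a_N}z_N),\qquad x\in T_K,\quad \sum_jz_jc_j=0.
\]

\begin{thm}\label{main}
Let $r=n+1$ and $\nu\ge n$.
\begin{enumerate}
\item The complex $\mathcal C_\nu$ is a free resolution of a module with support $\nabla$.
\item If $\nabla$ is a hypersurface with irreducible equation $H\in S$, and $\delta$ is the degree of $\Gamma^\circ\to\nabla_K$, then up to a unit of $\kk$
\[
\det(\mathcal C_\nu)=H^\delta .
\]
If $\nabla$ is not a hypersurface, $\det(\mathcal C_\nu)$ is a unit.
\item Let $K'$ be a field that is a $\kk$-algebra, and let $y\in K'^N$. The following are equivalent:
\begin{enumerate}
\item $y$ does not lie on $\nabla$;
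\item the specialization of $\mathcal C_\nu\to0$ at $y$ is exact;
\item the last differential of $\mathcal C_\nu$ is surjective at $y$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Take a toric model $Z$ for $\fd$, the bundle $\EE$ of Section \ref{alg}, and $\LL=\fd^\nu\OO_Z$. By Proposition \ref{sections} with $\fa=\kk$, the hypotheses of Proposition \ref{cayley} hold, and the complex considered there is $\mathcal C_\nu$. On $T_K$ we have $\EE=\OO\otimes K^r$. So $\Gamma^\circ$ is a dense open subset of $\Gamma_K$, and the two definitions of $\nabla$ and $\delta$ agree. The cokernel $M$ is nonzero, because $C_\nu^{n+1}\neq0$ and the differentials vanish at $y=0$. This proves (1) and (2).

Off the support of $M$ the complex is locally split exact, so (a) implies (b). Clearly (b) implies (c). Finally, (c) says that the fibre of $M$ at $y$ is zero, which gives (a) by Nakayama's lemma.
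\end{proof}

\subsection{Removing the extra factors for $\phi:\PP^m\dashrightarrow(\PP^1)^{m+1}$}

Let $\ell_1,\dots,\ell_N\in\kk[t_0,\dots,t_m]$ be nonzero linear forms that span all linear forms over $K$, with $N\ge m+2$. For $0\le i\le m$, let
\[
f_i=\lambda_i\,\ell^{\alpha_i},\qquad g_i=\mu_i\,\ell^{\beta_i}
\]
be products of powers of these forms, both of degree $d_i$, with $\lambda_i,\mu_i\in\kk\setminus\{0\}$. Assume that the map $\phi=(f_0:g_0)\times\dots\times(f_m:g_m)$ is generically finite over $K$. Let $H\in\kk[\mathbf X]=\kk[X_0,Y_0,\dots,X_m,Y_m]$ be the irreducible equation of its closed image. As in \cite{Bot}, consider the forms $L_i=f_iY_i-g_iX_i$.

In new variables $z_1,\dots,z_N$, define the homogeneous monomial modules
\[
\fd=\Bigl\langle\det(\ell_j: j\in I)\prod_{j\notin I}z_j\ :\ |I|=m+1\Bigr\rangle,\qquad
\fa_i=\langle\lambda_iz^{\alpha_i},\ \mu_iz^{\beta_i}\rangle .
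\]
Fix $\nu$. For $J\subset\{0,\dots,m\}$, put $\fa_J=\prod_{i\in J}\fa_i$, and let $U_J$ be the image of $\overline{\fa_J\fd^\nu}$ under the substitution $z_j\mapsto\ell_j$. It is a module of forms of degree $\nu(N-m-1)+\sum_{i\in J}d_i$. For $i\notin J$, both $f_iU_J$ and $g_iU_J$ lie in $U_{J\cup\{i\}}$. Hence the modules
\[
\mathcal U_\nu^q=\bigoplus_{|J|=q}U_J\otimes\kk[\mathbf X]\,e_J,\qquad\text{with differential }\sum_iL_i\,e_i\wedge,
\]
form a subcomplex $\mathcal U_\nu$ of a graded strand of the Koszul complex of $L_0,\dots,L_m$.

\begin{thm}\label{horn}
For $\nu\ge N-1$, the complex $\mathcal U_\nu$ is a free resolution of a module with support $H=0$. Up to a unit of $\kk$,
\[
\det(\mathcal U_\nu)=H^{\deg(\phi)}.
\]
\end{thm}

\begin{proof}
Let $r=N-m-1$. Choose $c_1,\dots,c_N\in K^r$ such that $\sum z_jc_j=0$ defines the image of $t\mapsto(\ell_1(t),\dots,\ell_N(t))$. The maximal minors of $(c_j)$ agree with the complementary minors of $(\ell_j)$, up to signs and a common factor. Rescaling one coordinate of $K^r$, we make this factor $1$.

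Dehomogenize by setting $x_j=z_j/z_1$. This commutes with integral closure. We are now in the situation of Section \ref{alg}, with $n=N-1$, with $v_j=x_jc_j$, and with the same $\fd$. Let $Z$ be a toric model for $\fd,\fa_0,\dots,\fa_m$, and let $W\subset Z$ be the zero scheme of the section $s=\sum_jv_j$ of $\EE$.

The group $G=\Spec\kk[y_1^{\pm1},\dots,y_N^{\pm1}]$ acts on $Z$ through $T$. The automorphism $(z,y)\mapsto(y\cdot z,y)$ of $Z\times G$ pulls $v_j$ back to $(y_j/y_1)v_j$. So it preserves $\EE$ and pulls $s$ back to $F/y_1$. It therefore identifies $W\times G$ with an open subscheme of the integral scheme $\Gamma=\{F=0\}$, and the Koszul complex of $s$ with the restriction of \eqref{koszul}. Since $G$ is faithfully flat over $\kk$, the sequence
\begin{equation}\label{W}
0\to\OO_Z\to\EE\to\cdots\to\wed^r\EE\to\fd\OO_Z|_W\to0
\end{equation}
is exact. Moreover $W\cap T_K$ is the complement in $\PP^m_K$ of the hyperplanes $\ell_j=0$, which is not empty. So $W$ is integral and flat over $\kk$, and $W_K$ is birational to $\PP^m_K$.

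Tensor \eqref{W} with $\fa_J\fd^{\nu-1}\OO_Z$. As $\nu-1\ge n-1$, Proposition \ref{sections}(1) shows that the locally free terms have no higher cohomology. Therefore $\fa_J\fd^\nu\OO_Z|_W$ has no higher cohomology, and all its sections are restrictions of elements of $H^0(\fa_J\fd^\nu\OO_Z)=\overline{\fa_J\fd^\nu}$. Since $W$ is integral, its module of sections is $U_J$.

Apply Proposition \ref{cayley} to $W$, to $\LL=\fd^\nu\OO_Z|_W$, and to the bundle $\bigoplus_i\fa_i\OO_Z|_W\,e_i$ of rank $m+1$, which is generated by the sections $f_ie_i$ and $-g_ie_i$. We have just checked the hypotheses and identified the resulting complex with $\mathcal U_\nu$. Over $W\cap T_K$, the incidence scheme is given by $X_i=(f_i/g_i)Y_i$. So its image is the hypersurface $H=0$. The corresponding extension of function fields is
\[
K(f_0/g_0,\dots,f_m/g_m)(Y_0,\dots,Y_m)\subset K(\PP^m)(Y_0,\dots,Y_m),
\]
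which has degree $\deg(\phi)$.
\end{proof}

\begin{rem}
The extra factors in \cite{Bot} come from components of the scheme $L_0=\dots=L_m=0$ that lie over the base locus. Here $\PP^m$ is replaced by $W$, on which $\phi$ is a morphism, so the incidence scheme is irreducible. The factor $\fd^\nu$ lets us write down the sections on $W$ without constructing $W$.
\end{rem}

\section{Examples}

In the first two examples $\kk=\ZZ$ and $c_j=(1,a_j)$.

\begin{exmp}
Let $f=y_0+y_2x^2+y_3x^3$, so that $X_A$ is a cuspidal cubic. Write $c_j=(1,j)$. Then
\[
\fd=\langle2x^2,3x^3,x^5\rangle,\qquad C_1^0=\overline\fd=\langle2x^2,x^3,x^4,x^5\rangle.
\]
The twelve generators of $C_1^1$ satisfy the single relation $2x^5c_3=3x^5c_2-x^5c_0$. So $C_1^1$ has the basis
\[
2x^2c_0,\ x^3c_0,\ x^4c_0,\ x^5c_0;\qquad 2x^4c_2,\ x^5c_2,\ x^6c_2,\ x^7c_2,\ x^6c_3,\ x^7c_3,\ x^8c_3.
\]
The module $C^2_1$ has the basis $4x^4,2x^5,x^6,\dots,x^{10}$. The minor of the first differential on the first four basis vectors is $y_0^4$. We have $F\wedge c_2=2y_0-y_3x^3$ and $F\wedge c_3=3y_0+y_2x^2$. So the minor of the second differential on the other seven vectors is
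\[
\det\begin{pmatrix}
y_0&0&0&0&0&0&0\\
0&y_0&0&0&0&0&0\\
0&0&2y_0&0&3y_0&0&0\\
-2y_3&0&0&2y_0&0&3y_0&0\\
0&-y_3&0&0&y_2&0&3y_0\\
0&0&-y_3&0&0&y_2&0\\
0&0&0&-y_3&0&0&y_2
\end{pmatrix}=y_0^4\,(4y_2^3+27y_0y_3^2).
\]
The quotient of the two minors is $\Delta_A=4y_2^3+27y_0y_3^2$, with its exact integer coefficients.
\end{exmp}

\begin{exmp}\label{sharp}
This example shows that the bound $\nu\ge n$ is sharp for every $n$, already for discriminants. Let $a_0=0$, let $a_1,\dots,a_n$ be the standard basis, and let $a_{n+1}=-a_1-\dots-a_n$. Put $z_0=-(n+1)$ and $z_j=x^{-a_j}$ for $j\ge1$. Then $\sum_jz_jv_j=0$. Since $\sum_ja_j=0$, the wedge product of all the $v_l$ with $l\ne j$ is a nonzero rational multiple of $z_j$.

The simplex $\NN(\fd)=-\conv(A)$ has a unimodular triangulation by cones over its facets. It follows that
\[
\bigoplus_{\nu\ge0}\overline{\fd^\nu}\otimes\QQ\;\cong\;\QQ[z_0,\dots,z_{n+1}]\big/\bigl(z_0^{n+1}-(-n-1)^{n+1}z_1\cdots z_{n+1}\bigr),
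\]
where the $z_j$ on the right are variables of degree one.

Suppose that $\nu<n$. Then $C_\nu^{n+1}\otimes\QQ$ is the space of all forms of degree $\nu+1$ in these variables. If $I$ is the complement of $\{j,l\}$, the relation $\sum z_jv_j=0$ shows that $F\wedge v_I$ is proportional to $y_jz_l-y_lz_j$. Hence, at every point $y\neq0$, the image of the last differential consists of forms that vanish at $z=y$. This differential is never surjective, and $\mathcal C_\nu$ has no determinant.

For $n=\nu=2$, the surface $X_A$ has three singular points. The ranks in $\mathcal C_2$ are $10,36,45,19$, and Theorem \ref{main} gives $\det(\mathcal C_2)=\pm(y_0^3+27y_1y_2y_3)$.
\end{exmp}

\begin{exmp}
The last example of \cite{Bot} concerns five linear forms on $\PP^2$ and the map
\[
\phi=(\ell_1\ell_3:\ell_2\ell_5)\times(\ell_2^4\ell_4\ell_5^2:\ell_1^7)\times(\ell_2^3\ell_3^4:\ell_1^6\ell_4).
\]
All six polynomials vanish at the point $\ell_1=\ell_2=0$, so the resultant of $L_0,L_1,L_2$ is identically zero. In \cite{Bot} this is handled by a monomial change of coordinates found by hand. Theorem \ref{horn} applies to $\phi$ as it stands, with $\nu=4$. It gives the implicit equation from a subcomplex of the Koszul strand of degree $4\cdot2+2+7+7=24$.
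\end{exmp}

\section{Applications to the computation of discriminants}

Let $A$ and $f$ be as in the introduction. Take $\kk=\ZZ$ and $c_j=(1,a_j)$ in Definition \ref{complex}. Write $\Vol(A)$ for the normalized volume of $\conv(A)$.

\begin{thm}\label{disc}
For every such $A$ and every $\nu\ge n$, the complex $\mathcal C_\nu$ is a linear free resolution over $\ZZ[y]$, and
\[
\det(\mathcal C_\nu)=\pm\Delta_A .
\]
Let $\mathbf M$ be its last matrix. Then:
\begin{enumerate}
\item $\Delta_A$ is the greatest common divisor in $\ZZ[y]$ of the maximal minors of $\mathbf M$;
\item if $\Delta_A\ne1$ and $y$ has coordinates in any field, then $\Delta_A(y)=0$ if and only if $\mathbf M(y)$ does not have full row rank;
\item $\deg\Delta_A=\sum_i(-1)^{n+1-i}\,i\,\rk C^i_\nu$;
\item $\rk C^i_n\le\binom{n+1}{i}\binom{(n+1)^2+n}{n}\Vol(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
The variety $\Gamma^\circ$ consists of the pairs $(x,y)$ such that $x$ is a singular zero of $f$. Since $A$ generates the lattice, the torus embeds in $X_A$. So $\Gamma^\circ$ is birational to the cone over the conormal variety of $X_A$. In characteristic zero, the conormal variety maps birationally onto the dual variety whenever the latter is a hypersurface, by biduality \cite[Ch.~1, Thms.~1.1 and 1.5]{GKZ}. Thus $\delta=1$.

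Theorem \ref{main} now gives the formula and (2). Statements (1) and (3) follow from Section 2.1, because all entries are linear.

For (4), let $Q=\conv(A)$. We have $\NN(\fd)\subset(n+1)Q$. So for $\nu=n$, the exponents $u$ in \eqref{terms} lie in $sQ$, where $s=n(n+1)+i\le(n+1)^2$. Each exponent contributes at most $\binom{n+1}{i}$ to the rank. The $h^*$-vector of $Q$ is nonnegative with sum $\Vol(A)$ \cite{Sta}, so $sQ$ has at most $\binom{s+n}{n}\Vol(A)$ lattice points.
\end{proof}

When $n$ is large and $N-n$ is small, it is better to pass to the Gale dual, as proposed in \cite{CD,Bot}. Assume that $\Delta_A\ne1$, and put $m=N-n-2$. Let the columns of the $N\times(m+1)$ matrix $(b_{ji})$ be a basis of the lattice of affine relations of $A$. Set
\[
\ell_j=\sum_ib_{ji}t_i,\qquad f_i=\prod_{b_{ji}>0}\ell_j^{\,b_{ji}},\qquad g_i=\prod_{b_{ji}<0}\ell_j^{-b_{ji}}.
\]
No $\ell_j$ is zero, since otherwise $A$ would be a pyramid and $\Delta_A$ would be $1$. Kapranov's theorem \cite{Kap} (see also \cite{CD}) says that the resulting map $\phi$ is birational onto a hypersurface, and that the equation of this hypersurface becomes $\Delta_A$, up to a monomial, under the substitution $X_i/Y_i=\prod_jy_j^{b_{ji}}$. Theorem \ref{horn} therefore gives the following.

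\begin{cor}
For every choice of the basis $(b_{ji})$, the polynomial $\det(\mathcal U_{N-1})$ becomes $\pm\Delta_A$ times a Laurent monomial under the substitution $X_i=\prod_jy_j^{b_{ji}}$, $Y_i=1$. The sum of the ranks in $\mathcal U_{N-1}$ is at most $2^{m+1}\binom{N^2+d_0+\dots+d_m+m}{m}$.
\end{cor}

For fixed $m$, this bound is polynomial in $N$ and in the degrees of the parametrization.

Toric geometry entered Theorem \ref{main} only through Lemma \ref{model}. Replacing that lemma by another vanishing theorem removes the smoothness hypothesis from Cayley's method \cite[Ch.~2]{GKZ} for all varieties.

Let $X\subset\PP^{N-1}_\CC$ be irreducible of dimension $n$, and assume that its dual variety is a hypersurface $\Delta_X=0$. Let $Z\to X$ be a projective resolution of singularities on which the Gauss map is a morphism. Let $\EE$ be the pullback of the universal quotient, of rank $n+1$, of the space $\CC^N$ of linear forms. At a general point, the kernel of $\CC^N\to\EE$ consists of the forms that vanish on the embedded tangent space. The images $v_1,\dots,v_N$ of the coordinates are their first jets. As before, let $V^i\subset H^0(\wed^i\EE)$ be the span of their wedge products, and let $\DD=\det\EE$.

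\begin{thm}\label{general}
Let $U=H^0(Z,\omega_Z\otimes\DD^{n+1})$. Then the complex $(U\cdot V^\bullet\otimes\CC[y],\ F\wedge)$ is a free resolution of a module with support $\Delta_X=0$. Its determinant is $\Delta_X$, up to a nonzero constant.
\end{thm}

\begin{proof}
The sheaf $\DD$ is globally generated. It is also big. Otherwise the Gauss image would have dimension less than $n$, and the cone over the dual variety would have dimension at most $(n-1)+(N-n-1)=N-2$. By Kawamata--Viehweg vanishing, $H^q(\omega_Z\otimes\DD^j)=0$ for all $q,j\ge1$. So $\LL=\omega_Z\otimes\DD^{n+1}$ satisfies both hypotheses of Corollary \ref{reg}. Hence Proposition \ref{cayley} applies, and the terms of its complex are $U\cdot V^i\otimes\CC[y]$. Biduality gives $\delta=1$.
\end{proof}

\begin{rem}
These formulas are determinants of complexes, not of single square matrices, and we do not claim that their size is minimal. The bound in Theorem \ref{disc} grows like $n^{O(n)}$, and that of the corollary is exponential in $m$. In Theorem \ref{general}, unlike the toric case, the space $U$ is not given in closed form.
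\end{rem}

\end{document}
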